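\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz,hyperref}
\usepackage{times}

\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cost}{\mathrm{cost}_{\leq}}
\newcommand{\tsp}{\mathrm{tsp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title[A short proof for the universal TSP on the plane]
{A short proof of the lower bound for the universal TSP on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Kravaris: for every linear order on the
unit square and every $n\geq 3$, some set of $n$ points takes
$\geq C\sqrt{\log n/\log\log n}$ times longer to visit in that order than along
a shortest path. Our constant $C>0$ is absolute. The same bound holds for orders
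on the $n\times n$ grid, where it improves the bound
$C\sqrt[6]{\log n/\log\log n}$ of Hajiaghayi, Kleinberg and Leighton.
The proof selects points greedily near a line, and finds a suitable line by
looking at the first point of each disk.
\end{abstract}

\maketitle

\section{Introduction.}

A courier serves the same town every day, with a different set of addresses each
time. To avoid planning a new route every morning, she ranks all the addresses in
town once, and then always makes her deliveries in order of rank.
The \textbf{universal traveling salesman problem} asks how much she loses on her
worst day.

Formally, let $\leq$ be a linear order on a metric space $(\mathcal{M},d)$.
The \textbf{cost} of a finite set $S=\{s_1<s_2<\dots<s_m\}\subset\mathcal{M}$ is
$$\cost(S):=\sum_{i=2}^{m}d(s_{i-1},s_i).$$
We compare it with $\tsp(S)$, the minimum of the same sum over all enumerations
of $S$, through the \textbf{competitive ratio function}
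$$\rho_n(\mathcal{M},\leq):=\sup_{S\subset\mathcal{M}:\;2\leq|S|\leq n}
\frac{\cost(S)}{\tsp(S)}.$$

The problem originates with Platzman and Bartholdi \cite{PB}, who ordered the
Euclidean square $[0,1]^2$ along a space-filling curve and obtained
$\rho_n\lesssim\log n$.\footnote{The symbols $\lesssim$, $\gtrsim$ and $\asymp$
stand for $\leq$, $\geq$ and $=$ up to positive constant factors. Logarithms are
natural.}
Bertsimas and Grigni \cite{BG} proved a matching lower bound for that order, and
conjectured that $\rho_n\gtrsim\log n$ for every order on the square.
Hajiaghayi, Kleinberg and Leighton \cite{HKL} proved
$\rho_n\gtrsim(\log n/\log\log n)^{1/6}$ for every order, and Kravaris \cite{K}
raised the exponent to $1/2$. This paper gives a simpler proof of his result.

\begin{theorem}[Kravaris]\label{thm:main}
For every linear order $\leq$ on $[0,1]^2$ and every $n\geq3$, there is a set
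$S\subset[0,1]^2$ of $n$ points such that
$$\cost(S)\geq C\sqrt{\frac{\log n}{\log\log n}}\;\tsp(S),$$
with $C>0$ not depending on $n$. In particular,
$\rho_n([0,1]^2,\leq)\gtrsim\sqrt{\log n/\log\log n}$.
\end{theorem}

In \cite{K} the constant $C$ depends on the order. Here it is absolute.
The proof is self-contained.

\subsection{Other work on the universal TSP}

Eades and Mestre \cite{EaM} confirmed the conjecture of Bertsimas and Grigni for
hierarchical orders. For general metric spaces, see \cite{JLNRS} for upper bounds
and \cite{GKSS,BCK} for lower bounds. Erschler and Mitrofanov \cite{ErM} proved
an \textbf{order gap} theorem: on a doubling space, $\rho_n$ grows either at most
logarithmically or linearly. The proof in \cite{K} relies on it to pass from
infinitely many $n$ to all $n$. We will not need it.

\subsection{The variant on the grid}

For a finite space, one can also measure the worst ratio against the size of the
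space. Christodoulou and Sgouritsa \cite{CS} found orders on the grid
$[N]^2=\{1,\dots,N\}^2$ in which every subset has ratio
$\lesssim\log N/\log\log N$. To our knowledge the best lower bound so far is
$(\log N/\log\log N)^{1/6}$ from \cite{HKL}; as noted in \cite[Section 1.2]{K},
the argument there does not improve it. Our argument does, and we obtain
Theorem \ref{thm:main} as a consequence.

\begin{theorem}\label{thm:grid}
There is an absolute constant $C'>0$ such that for every $N\geq3$ and every
linear order $\leq$ on $[N]^2$, some $S\subset[N]^2$ with $|S|\geq2$ has
$$\cost(S)\geq C'\sqrt{\frac{\log N}{\log\log N}}\;\tsp(S).$$
\end{theorem}

\subsection{The idea of the proof and its sources}

A \textbf{backtrack} is, roughly, a point which sits near the middle of a thin
rectangle and comes before all points of that rectangle. If a line runs through
many backtracks, of many sizes, then one finds a set which is cheap to visit by
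walking along the line and expensive to visit in the given order.
This strategy is not ours. It starts with \cite{BG}, and \cite{HKL} applied it to
arbitrary orders by choosing the line at random. Our definition of a backtrack is
adapted from \cite{K}, and our parameters balance as they do there.

Both \cite{HKL} and \cite{K} need a second argument for orders with no backtrack
in some square. In \cite{K} this consists of a spiral chain, a dichotomy for
walks on a cycle, the analysis of two kinds of zig-zag, and the order gap
theorem.

The \textbf{new observation} is that there is no second case, provided that the
point of a backtrack may lie slightly outside its rectangle. Take any disk and
let $p$ be its first point. Then $p$ is the midpoint of a chord. Pushing this
chord slightly into the disk, shortening it and thickening it produces a
backtrack. If $p$ is close to the boundary then the backtrack is small, but
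correspondingly few translates of the disk produce the same one. The two effects
cancel when we average over translates.

A second simplification is to \textbf{choose the set greedily}: we keep a point
when its distance to the points already kept is much larger than its distance to
the line. The lower bound on the cost then holds by construction, and a short
covering argument replaces the charging argument of \cite{HKL,K}.

These two steps also have precedents. First points of subsquares are used in
\cite{HKL}, and the quadratic gap between a circle and its tangent drives the
spiral in \cite{K}. Averaging over translates of a curved test shape recalls the
sliding paraboloids of the Alexandrov--Bakelman--Pucci method. Summing the
distances from each point to the earlier ones, scale by scale, is familiar from
the greedy algorithm for online Steiner trees \cite{IW,AA}.

\section{Overview of the proof}

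From now on $d$ is the Euclidean distance. Both theorems come from one finite
statement.

\begin{proposition}[Dense sets have no efficient order]\label{prop:main}
Let $K\geq10$ be an integer and $r:=4000K^2$. Let $G\subset[0,1]^2$ be a finite
set such that every point of $[0,1]^2$ is within distance $(2K)^{-r}$ of $G$.
Then for every linear order $\leq$ on $G$ there is $S\subset G$ with $|S|\geq2$
and
$$\cost(S)\geq\frac{K}{20}\,\tsp(S).$$
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:grid} and \ref{thm:main}]
Since $\cost(S)\geq\tsp(S)$ always holds, we may assume that $N$ and $n$ are
larger than an absolute constant.

Rescale $[N]^2$ to the set $G$ of centers of the $N^2$ squares of side $1/N$ that
tile $[0,1]^2$. Every point of $[0,1]^2$ is within $1/N$ of $G$. Put
$$K:=\left\lfloor\frac{1}{100}\sqrt{\frac{\log N}{\log\log N}}\right\rfloor.$$
For large $N$ we have $K\geq10$ and $2K\leq\log N$, so
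$4000K^2\log(2K)\leq\log N$, that is, $1/N\leq(2K)^{-r}$.
Proposition \ref{prop:main} now gives Theorem \ref{thm:grid}.

For Theorem \ref{thm:main}, restrict the order to this grid with
$N=\lfloor\sqrt n\rfloor$. We get a set $S$ of at most $n$ points with ratio
$\gtrsim\sqrt{\log n/\log\log n}$. To have exactly $n$ points, add new points of
the square within distance $\tsp(S)/(2n)$ of a point of $S$. By the triangle
inequality, the cost does not decrease and $\tsp$ at most doubles.
\end{proof}

It remains to prove Proposition \ref{prop:main}. Fix $K$, $G$ and $\leq$, and put
$$\eps:=1/K\leq1/10.$$
For an angle $\theta$ (modulo $2\pi$), let $u_\theta:=(\cos\theta,\sin\theta)$
and $v_\theta:=(-\sin\theta,\cos\theta)$. Rectangles with center $z\in\real^2$
and direction $u_\theta$ are written
$$Q_{z,\theta}(s,t):=\{z+xu_\theta+yv_\theta:\ |x|\leq s,\ |y|\leq t\}.$$

\begin{definition}
Let $z\in\real^2$, let $\theta$ be an angle, and let $\ell>0$. The triple
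$(z,\theta,\ell)$ is a \textbf{backtrack} of \textbf{length} $\ell$ if there is a
point $p\in G\cap Q_{z,\theta}(\ell/4,\,2\eps\ell)$, called a \textbf{witness},
such that
$$p\leq q\quad\text{for all }q\in G\cap Q_{z,\theta}(\ell/2,\,\eps\ell/2).$$
We set $\beta(z,\theta,\ell):=1$ for backtracks and $\beta(z,\theta,\ell):=0$ for
all other triples.
\end{definition}

As $G$ is finite, the backtracks form a finite Boolean combination of closed
sets. So $\beta$ is Borel, and we may integrate it in any order.

Section \ref{sec:disk} shows that every disk meeting $G$ contains many
backtracks. Section \ref{sec:greedy} turns the backtracks along a line into an
expensive set. Section \ref{sec:average} combines the two by estimating the
integral of $\beta$ in two ways.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=4.5]
  \draw (1,0) arc (0:180:1);
  \filldraw[fill=black!15] (-0.3,0.61) rectangle (0.3,0.67);
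  \draw[dashed] (-0.15,0.52) rectangle (0.15,0.76);
  \draw (-1.05,0.64) -- (1.05,0.64) node[right] {$L$};
  \draw[dotted] (0,0) -- (0,0.64);
  \fill (0,0) circle (0.01) node[right] {$c$};
  \fill (0,0.64) circle (0.01);
  \node at (-0.05,0.565) {$z$};
  \fill (0.08,0.72) circle (0.01);
  \node at (0.025,0.715) {$p$};
\end{tikzpicture}
\caption{A backtrack in a disk. The first point $p$ of the disk lies in the
dashed rectangle and precedes the shaded one.}
\label{fig:disk}
\end{center}
\end{figure}

\section{Finding backtracks in every disk}\label{sec:disk}

In a disk of radius $R$, we look for backtracks of length $\ell$ at depth
$\ell^2/R$ below the boundary and parallel to it (see Figure \ref{fig:disk}).

\begin{lemma}[The first point of a disk is often a witness]\label{lem:disk}
If the closed disk $D$ with center $c$ and radius $R>0$ meets $G$, then
$$\int_0^{2\pi}\!\!\int_{\eps R}^{2R}
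\beta\Big(c+\Big(R-\frac{\ell^2}{R}\Big)v_\theta,\ \theta,\ \ell\Big)
\frac{\dd\ell}{\ell}\dd\theta\ \geq\ \frac{\eps}{16}.$$
\end{lemma}

\begin{proof}
Let $p$ be the first point of $G\cap D$, and write $z=c+(R-\ell^2/R)v_\theta$.
Then $(z,\theta,\ell)$ is a backtrack whenever
\begin{equation}\label{eq:geometry}
p\in Q_{z,\theta}(\ell/4,\,2\eps\ell)
\qquad\text{and}\qquad
Q_{z,\theta}(\ell/2,\,\eps\ell/2)\subset D.
\end{equation}
These two conditions and the measure $\mathrm{d}\ell\dd\theta/\ell$ are invariant
under translation, rotation and scaling. So, to bound the measure of the pairs
$(\theta,\ell)$ satisfying them, we may assume that $c=0$, $R=1$ and $p=(0,a)$
with $0\leq a\leq1$.

Put $\lambda:=\max\{\sqrt{1-a},\,\eps\}\leq1$, and consider the pairs
$(\theta,\ell)$ given by
\begin{equation}\label{eq:pairs}
|\theta|\leq\lambda/4,\qquad
\ell^2=1-a\cos\theta+\eta,\qquad
\eps\lambda\leq\eta\leq2\eps\lambda.
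\end{equation}
They satisfy
$$\lambda^2\leq(1-a)+\eps^2\leq\ell^2
\leq(1-a)+\theta^2/2+2\eps\lambda\leq4\lambda^2.$$
Hence $\eps\leq\lambda\leq\ell\leq2\lambda\leq2$, so $\ell$ is in the range of
integration. For fixed $\theta$ we have
$\mathrm{d}\ell/\ell=\mathrm{d}\eta/(2\ell^2)\geq\mathrm{d}\eta/(8\lambda^2)$.
The pairs \eqref{eq:pairs} therefore have measure at least
$$\frac{\lambda}{2}\cdot\frac{\eps\lambda}{8\lambda^2}=\frac{\eps}{16}.$$

We check that they satisfy \eqref{eq:geometry}. Since $z=(1-\ell^2)v_\theta$, we
have
$$p-z=(a\sin\theta)\,u_\theta+\eta\,v_\theta.$$
Here $|a\sin\theta|\leq\lambda/4\leq\ell/4$ and $0\leq\eta\leq2\eps\ell$, which
is the first condition.

For the second, since $\eps\leq\ell$ and $D$ is convex, it is enough that $D$
contain the corners of $Q_{z,\theta}(\ell/2,\ell^2/2)$. In the basis
$u_\theta,v_\theta$ these are $(\pm\ell/2,\,1-\ell^2/2)$ and
$(\pm\ell/2,\,1-3\ell^2/2)$. Their squared norms are
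$$1-\frac{\ell^2}{4}(3-\ell^2)\qquad\text{and}\qquad
1-\frac{\ell^2}{4}(11-9\ell^2).$$
Both are at most $1$, because \eqref{eq:pairs} gives
$\ell^2\leq1+2\eps\leq6/5$.
\end{proof}

\section{Analyzing the greedy set of a line}\label{sec:greedy}

Given a line $L$, we build its \textbf{greedy set} $S_L\subset G$ by going
through the points of $G$ in increasing order. On reaching $p$, we compute its
distance to the points already selected, capped at $1$:
$$\delta(p):=\min\big(\{1\}\cup\{d(p,q):\ q\in S_L,\ q<p\}\big).$$
We then apply the rule
\begin{equation}\label{eq:rule}
p\in S_L\iff d(p,L)\leq8\eps\,\delta(p).
\end{equation}
The \textbf{weight} of the line is $W(L):=\sum_{p\in S_L}\delta(p)$.

\begin{lemma}[A heavy line gives an expensive set]\label{lem:cost}
If $S_L\neq\emptyset$, then
$$\cost(S_L)\geq W(L)-1\qquad\text{and}\qquad
\tsp(S_L)\leq\sqrt2+16\eps\,W(L).$$
\end{lemma}

\begin{proof}
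In the order $\leq$, each $p\in S_L$ other than the first is reached by a step of
length at least $\delta(p)$, and the first has $\delta(p)=1$. This gives the
first bound. For the second, the projection of $[0,1]^2$ to $L$ is a segment of
length at most $\sqrt2$. Walk along it, leaving it to visit each $p\in S_L$ at an
extra cost of $2d(p,L)\leq16\eps\,\delta(p)$.
\end{proof}

\begin{lemma}[Backtracks make a line heavy]\label{lem:line}
If $L$ has direction $u_\theta$ and $\mathrm{d}z$ denotes length on $L$, then
$$\int_0^1\!\!\int_L\beta(z,\theta,\ell)\dd z\,\frac{\dd\ell}{\ell}
\ \leq\ 16\,W(L).$$
\end{lemma}

\begin{proof}
Let $(z,\theta,\ell)$ be a backtrack with $z\in L$, $\ell\leq1$ and witness $p$.
We claim that some $q\in S_L$ satisfies
\begin{equation}\label{eq:cover}
|\langle q-z,u_\theta\rangle|\leq\ell/2\qquad\text{and}\qquad
\delta(q)\geq\ell/16.
\end{equation}

If $\delta(p)\geq\ell/4$, then $d(p,L)\leq2\eps\ell\leq8\eps\,\delta(p)$.
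So $p\in S_L$, and $q=p$ works.

Otherwise $\delta(p)<\ell/4<1$, so there is $q\in S_L$ with $q<p$ and
$d(p,q)<\ell/4$. Then $|\langle q-z,u_\theta\rangle|\leq\ell/4+\ell/4=\ell/2$.
Since $q$ comes before the witness, it lies outside
$Q_{z,\theta}(\ell/2,\eps\ell/2)$, which forces $d(q,L)>\eps\ell/2$.
But $q$ was selected, so \eqref{eq:rule} gives
$\delta(q)\geq d(q,L)/(8\eps)>\ell/16$. This proves the claim.

By \eqref{eq:cover}, the set $\{z\in L:\beta(z,\theta,\ell)=1\}$ is covered by
segments of length $\ell$, one for each $q\in S_L$ with $16\,\delta(q)\geq\ell$.
So the integral is at most
\[
\int_0^\infty\big|\{q\in S_L:\ 16\,\delta(q)\geq\ell\}\big|\dd\ell=16\,W(L).
\qedhere
\]
\end{proof}

\section{Averaging over disks and over lines}\label{sec:average}

\begin{proof}[Proof of Proposition \ref{prop:main}]
The weight $W(L)$ is determined by the subset $S_L$ of the finite set $G$, so it
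attains a maximum $W$ over all lines. With $\mathrm{d}z$ now denoting area, we
estimate
$$I:=\int_0^{2\pi}\!\!\int_0^1\!\!\int_{\real^2}
\beta(z,\theta,\ell)\dd z\,\frac{\dd\ell}{\ell}\dd\theta$$
in two ways.

\textbf{By disks.}
Let $R=(2K)^{-j}$ with $j\in\{1,\dots,r\}$. Every closed disk of radius $R$ with
center $c\in[0,1]^2$ meets $G$, so we may integrate Lemma \ref{lem:disk} over
$c\in[0,1]^2$. For fixed $\theta$ and $\ell$, the map
$c\mapsto c+(R-\ell^2/R)v_\theta$ is a translation. Therefore
$$\int_0^{2\pi}\!\!\int_{\eps R}^{2R}\!\!\int_{\real^2}
\beta(z,\theta,\ell)\dd z\,\frac{\dd\ell}{\ell}\dd\theta\geq\frac{\eps}{16}.$$
The $r$ intervals $(\eps R,2R]=\big(2(2K)^{-j-1},\,2(2K)^{-j}\big]$ are disjoint
and lie in $(0,1]$. Summing over $j$,
$$I\geq\frac{r\eps}{16}=250K.$$

\textbf{By lines.}
Fix $\theta$ and slice the plane into lines of direction $u_\theta$. If
$(z,\theta,\ell)$ is a backtrack with $\ell\leq1$, then the line through $z$
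passes within $2\eps\leq1/5$ of the witness, which is in $[0,1]^2$. So the lines
that contribute lie in a strip of width at most $\sqrt2+2/5<2$. By
Lemma \ref{lem:line},
$$I\leq2\pi\cdot2\cdot16\,W\leq250\,W.$$

Together these give $W\geq K\geq10$. Let $S$ be the greedy set of a line of
weight $W$. Then $|S|\geq W\geq10$ because $\delta\leq1$, and
Lemma \ref{lem:cost} gives
\[
\frac{\cost(S)}{\tsp(S)}\geq\frac{W-1}{\sqrt2+16W/K}
\geq\frac{0.9\,W}{18\,W/K}=\frac{K}{20}.
\qedhere
\]
\end{proof}

\section{Remarks}

\subsection{Where the bound comes from}

One radius contributes $\gtrsim1/K$ to the weight of an average line, and the
weight must reach $K$ before the length of the line itself stops mattering. So we
use $\asymp K^2$ radii, which explains the square root. The backtracks from
radius $R$ have lengths between $R/K$ and $2R$, so we space the radii by a factor
of $2K$. This gives $\log N\asymp K^2\log K$, which explains the double
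logarithm. Our proof thus stops at the barrier described in
\cite[Section 8.1]{K}, and does not settle the conjecture of Bertsimas and
Grigni.

\subsection{Comparison with the backtracks of \cite{K}}

In \cite{K}, the point $p$ of a backtrack lies in the convex hull of two
rectangles which it precedes. The lexicographic order has no such backtrack,
since its sets $\{q:q>p\}$ are convex. With that definition a second case is
unavoidable. Our witness may be four times as far from the axis of its rectangle
as the long sides are. In the lexicographic order, a point just to the left of an
almost vertical rectangle is then a witness, so this order needs no special
treatment. We also leave the length of a backtrack free, and let the position of
the first point in each disk determine it.

\end{document}
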